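\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title{Universality of the Adsorption Transition for\\ Branched Polymers in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that self-avoiding branched polymers in three continuum dimensions adsorb on an attractive wall with crossover exponent $\frac12$, as predicted by Janssen and Lyssy. The result holds for hard spheres and for all smooth finite-range repulsions of Brydges--Imbrie type, and for every bounded attractive wall potential of finite range. We also find the counting exponents in both phases and at the transition, and the limit law of the critical contact energy. No exact solution is used. The main step is a proof of Poland's universality conjecture in one dimension for finite-range forces: the singularity of a repulsive gas at negative activity is always a square root.
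\end{abstract}

\section{Introduction}\label{sec:intro}

A branched polymer is a tree of $n$ monomers which repel one another. Confine it to a half-space, and reward each monomer near the boundary with an energy $\beta$. For small $\beta$ a large polymer touches the wall only a few times. Beyond a threshold $\beta_c$ a positive fraction of the monomers are near the wall, and the free energy per monomer exceeds its bulk value by an amount $f(\beta)>0$. The \emph{crossover exponent} $\phi$ describes this \emph{adsorption transition}. One expects of order $n^{\phi}$ contacts at $\beta_c$, and
\[
f(\beta)\approx(\beta-\beta_c)^{1/\phi}\qquad\text{as }\beta\searrow\beta_c .
\]

Janssen and Lyssy \cite{JL92,JL94} predicted from field theory that $\phi=\frac12$, whatever the short-range forces between the monomers or at the wall. In this paper we prove their prediction in three dimensions, for an infinite-dimensional family of continuum models. Three is well below the upper critical dimension, which is eight, and the interactions are not assumed to be weak.

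\bigskip
{\bf The Polymer Models.}
Monomer $i$ has a position $y_i\in\RR^3$, whose first coordinate $x_i$ is its \emph{height}. A model is specified by a repulsion $u$ and a bond measure $\nu$ on $\RR^3$. We allow the two kinds introduced in \cite{BI03}, scaled to have range at most one.
\begin{itemize}
\item[(1)] \emph{Hard spheres:} $u=\one_{[1,\infty)}$, and $2\pi\nu$ is surface measure on the unit sphere.
\item[(2)] \emph{Soft spheres:} $u:[0,\infty)\to[0,1]$ is any smooth nondecreasing function with $u(0)<1$ and $u=1$ on $[1,\infty)$, and $\nu(dy)=\pi^{-1}u'(|y|^2)\,d^3y$.
\end{itemize}
With $y_{ij}=y_i-y_j$, polymers modulo horizontal translations carry the measure
\begin{equation}\label{eq:polymer}
\frac1{n!}\sum_{T}\;dx_1\prod_{ij\in T}\nu(dy_{ij})\prod_{ij\notin T}u(|y_{ij}|^2),
\end{equation}
where $T$ runs over trees on $\{1,\dots,n\}$. Let $c_n$ be the mass of the set $\{0\le\min x_i\le1\}$. This is the weight of free polymers modulo all translations. Let $z_c$ be the radius of convergence of $\sum c_nz^n$.

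\bigskip
{\bf The Wall.}
Let $V\ge0$ be a bounded measurable function with $\int V>0$, supported in $[0,R]$ for some positive integer $R$. The \emph{contact energy} is $H=\sum_iV(x_i)$. The partition function $Z_n(\beta)$ is the integral of
\[
e^{\beta H}\,\one_{\{0\le\min x_i\le R\}}
\]
against (\ref{eq:polymer}). Dividing by $Z_n(\beta)$ gives the law of a polymer attached to the wall.

We write $\sim$ when a ratio tends to one, and $\asymp$ when it stays between positive constants. Our main result is

\begin{theorem}\label{thm:main}
For every such polymer model and every such $V$ there are constants $\beta_c,\gamma\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] If $0\le\beta<\beta_c$, then $Z_n(\beta)\asymp n^{-3/2}z_c^{-n}$.
\item[(ii)] At the transition, $Z_n(\beta_c)\sim\frac1{2n}z_c^{-n}$. Moreover $H/\sqrt n$ converges, in law and with all moments, to $\sqrt2\,\gamma\,|\mathcal N|$, where $\mathcal N$ is a standard Gaussian variable.
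\item[(iii)] If $\beta>\beta_c$, then $Z_n(\beta)\sim\frac1n z_c^{-n}e^{nf(\beta)}$ with $f(\beta)>0$, and
\[
f(\beta)\sim\gamma^2(\beta-\beta_c)^2\qquad\text{as }\beta\searrow\beta_c .
\]
\end{itemize}
\end{theorem}

Thus the transition is continuous, and both definitions of the crossover exponent give $\phi=\frac12$.

\bigskip
{\bf The Repulsive-Core Singularity.}
The proof goes through a one-dimensional gas at negative activity. Let $U$ be an even measurable function on $\RR$ such that, for some $a,\delta\in(0,1)$,
\begin{equation}\label{eq:U}
0\le U\le1,\qquad U(x)=1\ \text{ for }|x|\ge1,\qquad U(x)\le1-\delta\ \text{ for }|x|\le a .
\end{equation}
So $U$ is the Boltzmann factor of a repulsive pair potential of finite range. It need not be monotone or continuous. For an integrable function $\lambda$ put
\begin{equation}\label{eq:Xi}
\Xi(\lambda)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\prod_{i=1}^n\lambda(x_i)\prod_{i<j}U(x_i-x_j)\,d^nx ,
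\end{equation}
and let $\Xi_L(z)=\Xi(z\one_{[0,L]})$. For small $z$ the limit
\[
p(z)=-\lim_{L\to\infty}\frac1L\log\Xi_L(z)=\sum_{n\ge1}c_nz^n
\]
is given by the convergent Mayer series \cite{Rue69}. It is minus the pressure at activity $-z$. When $U(x)=u(x^2)$, its coefficients are the polymer weights $c_n$ (Theorem~\ref{thm:BI} below). We use the symbols $c_n$ and $z_c$ for general $U$ as well.

\begin{theorem}\label{thm:gas}
For every $U$ satisfying (\ref{eq:U}), both $z_c$ and $p_c:=p(z_c)$ are finite, and there is a $\sigma>0$ such that
\[
p_c-p(z)\sim\sigma\sqrt{1-z/z_c}\quad\text{as }z\nearrow z_c,
\qquad\qquad
c_n\sim\frac{\sigma}{2\sqrt\pi}\,n^{-3/2}z_c^{-n}.
\]
\end{theorem}

In particular, all of our polymer models have the bulk counting exponent $\frac32$.

\section{Background and Earlier Work}\label{sec:background}

{\bf Adsorption.}
Parisi and Sourlas \cite{PS81} related branched polymers in $d$ dimensions to the Yang--Lee edge in $d-2$ dimensions. Janssen and Lyssy used a half-space version of this relation. They obtained $\phi=\frac12$ for $d=3$, for $d=4$, in mean field theory and to first order in $8-d$, and they conjectured this value in all dimensions. The simulations of Hsu, Nadler and Grassberger \cite{HNG05} support the conjecture for $d\ge3$ but not for $d=2$. Rigorous work on lattice trees has concerned the location of the transition; see \cite{M17}. Crossover exponents for \emph{directed} branched polymers near a line were computed in \cite{S04}.

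The closest earlier work is due to Brydges and Imbrie and to Cardy. Brydges and Imbrie \cite{BI03} proved an exact reduction of the models (\ref{eq:polymer}) to repulsive gases. From the known solution of the hard-rod gas they deduced $c_n=n^{n-1}/n!$ for hard spheres. Kenyon and Winkler \cite{KW09} gave an elementary proof and described the law of the heights. Cardy \cite{C03} observed that the reduction survives the addition of a potential depending on height. He discussed hard spheres attracted to a penetrable plane by a delta function, and remarked that a wall could be treated in the same way.

We use Cardy's observation. What is new here is the analysis of the resulting gas when it has no exact solution. We know of no earlier proof of any of the exponents in Theorems~\ref{thm:main} and~\ref{thm:gas} for general $u$ or $U$.

\bigskip
{\bf Universality at negative activity.}
Poland \cite{P84} conjectured that the exponent of the singularity at $-z_c$ depends only on the dimension. Further evidence is given in \cite{BL87,LF95}. In one dimension the singularity is attributed to a collision of eigenvalues of a transfer operator, as for the Yang--Lee edge \cite{F80}. A generic collision involves two eigenvalues and produces a square root. A collision of $k$ eigenvalues would produce a $k$th root, and with a whole function $U$ to adjust one might hope to arrange one. Cardy \cite{C03} reports that searches for such multicritical points among physical interactions found none. Theorem~\ref{thm:gas} shows that there are none in the class (\ref{eq:U}). Likewise, Theorem~\ref{thm:main} shows that no choice of $u$ and $V$ makes adsorption first order or multicritical.

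The reason is positivity. The Mayer series of a repulsive gas alternates in sign, and this makes $e^{p(z)L}\Xi_L(z)$ increase with $L$. We compute the scaling limit of this function at a collision of order $k$, and find that it oscillates if $k\ge3$. The limit is a Mittag-Leffler function. For $1<k\le2$ the same functions occur in exit problems for stable processes with jumps of one sign \cite{B96}.

\bigskip
{\bf Scope.}
Our proof needs the relation between $\nu$ and $u$ in (\ref{eq:polymer}), finite range, and $d=3$. It does not cover lattice trees, or the Janssen--Lyssy conjecture for $d\ge4$.

\section{The Gas of Heights}\label{sec:gas}

From now on $U$ satisfies (\ref{eq:U}). Let $dX$ be the measure on finite subsets of $\RR$ which equals $d^nx/n!$ on sets of size $n$. Write $\lambda^X=\prod_{x\in X}\lambda(x)$ and $U_y(x)=U(x-y)$. For nonempty $X$ define
\[
W(X)=(-1)^{|X|-1}\sum_{G}\prod_{xy\in G}\big(U(x-y)-1\big),\qquad dM=W(X)\,dX,
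\]
where $G$ runs over connected graphs with vertex set $X$. We refer to such sets as \emph{clusters}. If $W(X)\ne0$, then consecutive points of $X$ are at distance less than one, so the width $w(X)=\max X-\min X$ is at most $|X|-1$.

\begin{theorem}[{\cite[Corollary 4.1 and Section 5]{BI03}}]\label{thm:BI}
If $U(x)=u(x^2)$, the image of (\ref{eq:polymer}) under the map to the set of heights $\{x_1,\dots,x_n\}$ is the restriction of $M$ to sets of size $n$.
\end{theorem}

For hard spheres see also \cite[Section 3.2]{KW09}. This is all we need to know about polymers. It gives
\begin{equation}\label{eq:cZ}
c_n=\int_{\substack{|X|=n\\ 0\le\min X\le1}}dM,\qquad
Z_n(\beta)=\int_{\substack{|X|=n\\ 0\le\min X\le R}}e^{\beta H(X)}\,dM .
\end{equation}
For general $U$ the first formula is Mayer's expression for $c_n$.

The next lemma combines a standard monotonicity property of $W$ (see \cite{SS05}) with the usual concatenation argument.

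\begin{lemma}\label{lem:concat}
The measure $M$ is positive. Suppose that $F\ge0$, and that $F(X\cup Y)\ge F(X)$ whenever $Y$ lies to the right of $X$. Then for $n,k\ge1$,
\[
\int_{|X|=n+k}F\,dM\ \ge\ \delta a\,c_k\int_{|X|=n}F\,dM .
\]
\end{lemma}

\noindent\emph{Proof:}
Regard $W$ as a polynomial in independent variables $g_{xy}=1-U(x-y)\in[0,1]$. Its derivative in $g_{xy}$ is the same polynomial for the set with $x$ and $y$ identified, where parallel edges $g,g'$ are replaced by $1-(1-g)(1-g')\in[0,1]$. Also $W=1$ if $|X|=1$, and $W=0$ at $g=0$ if $|X|\ge2$. By induction on $|X|$, $W$ is nonnegative and nondecreasing in each variable. Setting to zero all but one of the variables joining $X$ to $Y$ gives
\[
W(X\cup Y)\ge g_{xy}W(X)W(Y),\qquad x\in X,\ y\in Y .
\]
Split a set of size $n+k$ into its $n$ lowest points $X$ and the remainder $Y$. Keep only the sets with $\min Y-\max X\le a$, and take $x=\max X$, $y=\min Y$. \qed

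\medskip
The case $k=1$ will be used to rule out periodicity, by means of the following fact. If $b_n\ge0$, $b_{n+1}\ge\delta a\,b_n$ and $\sum b_n\rho^n=\infty$, then
\begin{equation}\label{eq:aper}
\sum_nb_n\rho^n(1-\cos n\theta)=\infty\qquad(0<\theta<2\pi).
\end{equation}
Indeed, the larger of $1-\cos n\theta$ and $1-\cos(n+1)\theta$ is bounded away from zero. So the terms $n$ and $n+1$ add up to at least a constant times $b_n\rho^n$.

\bigskip
{\bf Cluster sums.}
Put $C(\lambda)=\int\lambda^X\,dM$. By Mayer's theorem \cite{Rue69},
\[
\Xi(\lambda)=e^{-C(\lambda)}\qquad\text{whenever }C(|\lambda|)<\infty .
\]
Hence $\Xi$ is positive and decreasing on the set of $\lambda\ge0$ with $C(\lambda)<\infty$. Differentiation of (\ref{eq:Xi}) gives
\begin{equation}\label{eq:deriv}
\frac{d}{d\tau}\Xi(\lambda_\tau)=-\int\frac{\partial\lambda_\tau}{\partial\tau}(y)\,\Xi(\lambda_\tau U_y)\,dy .
\end{equation}
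Let $\pi_z$ be the distribution of $w(X)$ under the measure $z^{|X|}\one_{\{0\le\min X\le1\}}\,dM$. Its total mass is $p(z)$. By translation invariance $C(z\one_{[0,L]})=\int(L-w)_+\,d\pi_z$, and so
\begin{equation}\label{eq:mono}
e^{p(z)L}\,\Xi_L(z)=\exp\int\min(w,L)\,d\pi_z .
\end{equation}
For positive $z$ the right-hand side is nondecreasing in $L$.

\begin{lemma}\label{lem:finite}
Both $z_c$ and $p_c$ are finite. Consequently (\ref{eq:mono}) holds for $|z|\le z_c$, and for $0<z\le z_c$,
\begin{equation}\label{eq:ratio}
\Xi_{(L-\ell)_+}(z)\le e^{p_c\ell}\,\Xi_L(z),\qquad L,\ell\ge0 .
\end{equation}
\end{lemma}

\noindent\emph{Proof:}
Let $0<z<z_c$ and $\lambda=z\one_{[0,L]}$. For almost every $L$,
\[
p(z)\ \ge\ -\frac{d}{dL}\log\Xi_L(z)=z\,\frac{\Xi(\lambda U_L)}{\Xi(\lambda)}
=z\exp\int\lambda^X\big(1-U_L^X\big)\,dM .
\]
If $\max X\in[L-a,L]$ then $1-U_L^X\ge\delta$. The weight of these clusters tends to $a\,p(z)$ as $L\to\infty$. Thus $z\le p(z)e^{-\delta a\,p(z)}$, which bounds $z$, and bounds $p(z)$ as $z\nearrow z_c$. Finally, (\ref{eq:ratio}) follows from the monotonicity in (\ref{eq:mono}). \qed

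\bigskip
{\bf Opening a gap.}
A particle fixed at $y$ may lower the activity only slightly, and only near $y$. The next lemma shows that its effect on $\Xi$ is nevertheless comparable to that of almost emptying a whole interval. The bound is uniform up to criticality. It is proved in Section~\ref{sec:gap}.

\begin{lemma}[Gap Lemma]\label{lem:gap}
Let $I$ be a bounded interval, and let $m>0$ and $0<\eta\le1$. Suppose that $\lambda\ge0$, $C(\lambda)<\infty$, and $\lambda\ge m$ on $I$. Let $\lambda^{(\eta)}$ equal $\eta\lambda$ on $I$ and $\lambda$ elsewhere. Then
\[
\Xi(\lambda U_y)\ge c\,\Xi(\lambda^{(\eta)})\qquad\text{for all }y\in I,
\]
where $c>0$ depends only on $a,\delta,|I|,m,\eta$.
\end{lemma}

\medskip
{\bf The boundary state.}
Let $\Omega$ be the space of finite subsets of $[0,1)$, with the measure $dX$. It has total mass $e$, and the empty set is an atom of mass one. For $\omega\in\Omega$ let $U_\omega=\prod_{y\in\omega}U_{y-1}$. This is the effect of the configuration $\omega$ placed in $[-1,0)$. For $|z|\le z_c$ define
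\begin{equation}\label{eq:Gamma}
\Gamma_z(\omega)=\lim_{L\to\infty}\frac{\Xi(z\one_{[0,L]}U_\omega)}{\Xi_L(z)}
=\exp\int_{X\subset[0,\infty)}z^{|X|}\big(1-U_\omega^X\big)\,dM .
\end{equation}
Only clusters with $\min X\le1$ contribute. So the exponent is a power series whose $n$th coefficient lies in $[0,c_n]$, the limit is uniform in $\omega$, and
\begin{equation}\label{eq:holder}
\|\Gamma_{z_0}-\Gamma_{rz_0}\|_\infty\le e^{p_c}\big(p_c-p(rz_c)\big),\qquad |z_0|=z_c,\ 0<r<1 .
\end{equation}

By a \emph{Puiseux series} at $z_0$ we mean a convergent power series in $(1-z/z_0)^{1/N}$, for some integer $N\ge1$. The following lemma is proved in Section~\ref{sec:transfer}.

\begin{lemma}\label{lem:puiseux}
Let $|z_0|=z_c$. For $z$ near $z_0$ with $|z|<z_c$, both $p(z)$ and the $L^2(\Omega)$-valued function $\Gamma_z$ are given by Puiseux series at $z_0$. Furthermore, for some $\sigma>0$ and $0<\alpha<1$,
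\[
p_c-p(z)\sim\sigma(1-z/z_c)^\alpha\qquad\text{as }z\nearrow z_c .
\]
\end{lemma}

\section{A Riccati Equation for the Partition Function}\label{sec:riccati}

\begin{theorem}\label{thm:half}
The exponent $\alpha$ in Lemma~\ref{lem:puiseux} equals $\frac12$.
\end{theorem}

\noindent\emph{Proof:}
We show that a fixed particle cuts the gas into two independent halves, up to a factor which tends to a positive constant. This turns (\ref{eq:deriv}) into a closed equation in the scaling limit.

\medskip
\emph{1. Factorization.}
For $0<z\le z_c$ and $\ell,\ell'\ge0$, take $\lambda=z\one_{[-1-\ell,1+\ell']}$ and $I=[-1,1]$. We have $U_0=1$ outside $I$, and a cluster which misses $I$ lies on one side of it. Therefore
\begin{equation}\label{eq:factor}
\Xi(\lambda U_0)=e^{-J(z,\ell,\ell')}\,\Xi_\ell(z)\,\Xi_{\ell'}(z),\qquad
J(z,\ell,\ell')=\int_{X\cap I\ne\emptyset}(\lambda U_0)^X\,dM .
\end{equation}
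The function $J$ is nonnegative and nondecreasing in each argument.

We claim that $J$ is bounded. It suffices to take $z=z_c$. For $y\in I$ and $0\le\tau\le1$ we have $\lambda^{(\tau)}U_y\ge\lambda\one_{\{|x|>2\}}$. So by (\ref{eq:deriv}) and (\ref{eq:ratio}),
\[
\Xi(\lambda^{(\eta)})\ \ge\ \Xi_\ell\,\Xi_{\ell'}-2\eta z_c\,\Xi_{(\ell-1)_+}\Xi_{(\ell'-1)_+}
\ \ge\ \big(1-2\eta z_ce^{2p_c}\big)\,\Xi_\ell\,\Xi_{\ell'} .
\]
Fix $\eta$ so small that the last bracket is positive. The Gap Lemma now proves the claim. By monotone convergence, $J$ has a finite limit $J_\infty$ as $z\nearrow z_c$ and $\ell,\ell'\to\infty$.

\medskip
\emph{2. The Laplace transform.}
For small $x>0$ define $z(x)<z_c$ by $p_c-p(z(x))=x$. For $z(x)<z\le z_c$ put
\[
\psi_z(L)=e^{p_cL}\,\Xi_L(z),\qquad G(x,z)=\int_0^\infty e^{-xL}\psi_z(L)\,dL .
\]
The exponent in (\ref{eq:mono}) is nonnegative and $o(L)$. Hence $G$ is finite, and
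\begin{equation}\label{eq:Glower}
G(x,z)\ge\frac1{x-(p_c-p(z))}\ge\frac1x .
\end{equation}
By (\ref{eq:deriv}),
\[
-\partial_z\Xi_L(z)=\int_0^L\Xi(z\one_{[0,L]}U_y)\,dy .
\]
For $1\le y\le L-1$ the integrand is given by (\ref{eq:factor}), with $\ell=y-1$ and $\ell'=L-y-1$. For the other $y$ it is at most $\Xi_{(L-2)_+}\le e^{2p_c}\Xi_L$. All terms are positive, so we may integrate over $L$ to get
\[
-\partial_zG=e^{2(p_c-x)}\iint e^{-J(z,\ell,\ell')}\,e^{-x(\ell+\ell')}\psi_z(\ell)\psi_z(\ell')\,d\ell\,d\ell'+O(G).
\]
Since $\psi_z(\ell)\le e^{p_c\ell}$, (\ref{eq:Glower}) shows that the probability measure $G^{-1}e^{-x\ell}\psi_z(\ell)\,d\ell$ gives mass $O(x)$ to any fixed bounded set. Also $z(x)\to z_c$ as $x\to0$. With $\kappa=e^{2p_c-J_\infty}>0$ we obtain the Riccati equation
\[
-\partial_zG=(\kappa+o(1))\,G^2\qquad\text{as }x\to0,
\]
uniformly in $z\in(z(x),z_c]$. By (\ref{eq:Glower}), $1/G\to0$ as $z\searrow z(x)$. Integration gives, with the same uniformity,
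\begin{equation}\label{eq:riccati}
\frac1{G(x,z)}=(\kappa+o(1))\,\big(z-z(x)\big).
\end{equation}

\medskip
\emph{3. The number $k=1/\alpha$ is an integer.}
By Lemma~\ref{lem:puiseux}, $z_c-z(x)\sim bx^k$ for some $b>0$. Hence $G(x,z_c)\asymp x^{-k}$. Because $\psi_{z_c}$ is nondecreasing, it follows that
\[
\sum_{L=0}^\infty e^{(p_c-x)L}\,\Xi_L(z_c)\asymp x^{-k}\qquad\text{as }x\searrow0 .
\]
Up to a factor $\zeta=e^{x-p_c}$, this sum is a matrix element of the resolvent of a compact operator at $\zeta$; see (\ref{eq:K}) below. It is therefore meromorphic at $x=0$, and $k$ is an integer. Since $\alpha<1$, we have $k\ge2$.

\medskip
\emph{4. Positivity forces $k=2$.}
For small $x>0$ let
\[
g_x(\ell)=\kappa b\,x^{k-1}e^{-\ell}\,\psi_{z(x)}(\ell/x).
\]
This is a multiple of (\ref{eq:mono}) at $z=z(x)$ and $L=\ell/x$, so it is nondecreasing in $\ell$. For $\xi>1$, (\ref{eq:riccati}) gives
\[
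\int_0^\infty e^{-(\xi-1)\ell}g_x(\ell)\,d\ell=\kappa b\,x^kG\big(\xi x,z(x)\big)\longrightarrow\frac1{\xi^k-1}
\qquad\text{as }x\to0 .
\]
By partial fractions, the limit is the same transform of
\[
g(\ell)=\frac1k\sum_{\zeta^k=1}\zeta\,e^{(\zeta-1)\ell}.
\]
The continuity theorem for Laplace transforms shows that $g_x(\ell)\,d\ell\to g(\ell)\,d\ell$ vaguely. Thus $g$ is nondecreasing. But if $k\ge3$ and $\theta=2\pi/k$, then $\sin\theta\ne0$ and
\[
k\,g(\ell)=1+2e^{-(1-\cos\theta)\ell}\big(\cos(\theta+\ell\sin\theta)+o(1)\big)\qquad\text{as }\ell\to\infty .
\]
This function crosses the value $1$ infinitely often. Hence $k=2$. \qed

\section{Proof of the Main Results}\label{sec:main}

We use two standard facts about power series \cite[Theorems IV.6 and VI.5]{FS09}. The first is Pringsheim's theorem: a series with nonnegative coefficients is singular at the positive point of its circle of convergence.

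The second is singularity analysis. Suppose that a function is holomorphic for $|z|<z_c$. Suppose also that near each boundary point $z_0$ it is given by a Puiseux series in $t=1-z/z_0$, possibly with finitely many negative powers and a multiple of $\log t$ added. By compactness only finitely many $z_0$ are singular. The asymptotic expansion of the $n$th coefficient is then the sum of their contributions. A term $t^s$ with $s\notin\{0,1,2,\dots\}$ contributes $z_0^{-n}n^{-s-1}(1+O(1/n))/\Gamma(-s)$, where $\Gamma(\cdot)$ is Euler's function, and $-\log t$ contributes $z_0^{-n}/n$.

\bigskip
\noindent\emph{Proof of Theorem~\ref{thm:gas}:}
The behavior at $z_c$ is given by Lemmas~\ref{lem:finite} and~\ref{lem:puiseux} and Theorem~\ref{thm:half}. It remains to show that any other singularity on the circle is weaker. By (\ref{eq:deriv}), for $|z|<z_c$,
\[
-\partial_z\log\Xi_L(z)=\int_0^L\exp\Big(\int_{X\subset[0,L]}z^{|X|}(1-U_y^X)\,dM\Big)dy .
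\]
Divide by $L$ and let $L\to\infty$. This gives
\[
p'(z)=\exp\sum_nq_nz^n,\qquad q_n=\int_{|X|=n}(1-U_0^X)\,dM\in[0,(n+1)c_n].
\]
Now $\sum q_nz_c^n=\infty$ because $p'$ diverges at $z_c$, and $q_{n+1}\ge\delta a\,q_n$ by Lemma~\ref{lem:concat}. If $z_0=z_ce^{i\theta}\ne z_c$, then (\ref{eq:aper}) shows that
\[
\frac{|p'(rz_0)|}{p'(rz_c)}=\exp\Big(-\sum_nq_n(rz_c)^n(1-\cos n\theta)\Big)\longrightarrow0\qquad\text{as }r\nearrow1 .
\]
So $p'(rz_0)=o((1-r)^{-1/2})$. Every nonzero exponent in the Puiseux series of $p$ at $z_0$ therefore exceeds $\frac12$, and $z_0$ contributes $o(n^{-3/2}z_c^{-n})$ to $c_n$. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{thm:main}:}
By (\ref{eq:cZ}), the generating function
\[
A(z,\beta)=\sum_nZ_n(\beta)z^n=\sum_{n,m}a_{n,m}z^n\beta^m=\sum_mA_m(z)\beta^m
\]
has nonnegative coefficients. Let $v=\sup V$, so that $0\le H\le vn$ and
\begin{equation}\label{eq:shift}
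A(z,\beta+h)\le A(ze^{vh},\beta)\qquad(z,\beta,h\ge0).
\end{equation}

\medskip
\emph{1. Continuation in $\beta$.}
For a bounded function $\lambda$ on $[0,1)$ define an operator on $L^2(\Omega)$ by
\[
(K_\lambda g)(\omega)=\int_\Omega(-\lambda U_\omega)^X\prod_{\{x,y\}\subset X}U(x-y)\;g(X)\,dX .
\]
Its kernel is bounded by $\|\lambda\|_\infty^{|X|}$. Hence $K_\lambda$ is Hilbert--Schmidt and depends holomorphically on $\lambda$. Particles in unit cells which are not adjacent do not interact. So for constant $\lambda=z$ and integer $L$,
\begin{equation}\label{eq:K}
(K_z^L1)(\omega)=\Xi(z\one_{[0,L]}U_\omega),\qquad(K_z^L1)(\emptyset)=\Xi_L(z).
\end{equation}
Let $\lambda_j(x)=ze^{\beta V(x+j)}$, and define for $|z|\le z_c$ and $\beta\in\CC$
\[
D(z,\beta)=\big(K_{\lambda_0}\cdots K_{\lambda_{R-1}}\Gamma_z\big)(\emptyset)
=\lim_{L\to\infty}\frac{\Xi(ze^{\beta V}\one_{[0,L]})}{\Xi_{L-R}(z)} .
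\]
The limit is locally uniform in $\beta$. The function $D$ is entire in $\beta$, and holomorphic in $z$ for $|z|<z_c$. Clusters which miss $[0,R]$ cancel in the ratio, so
\begin{equation}\label{eq:DA}
D(z,\beta)=e^{-A(z,\beta)}\qquad\text{whenever }A(|z|,|\beta|)<\infty .
\end{equation}

By Lemma~\ref{lem:puiseux}, $D$ and its $\beta$-derivatives have Puiseux series at every point of the circle $|z|=z_c$. By (\ref{eq:holder}) and Theorem~\ref{thm:half}, none of these series has an exponent in $(0,\frac12)$. In particular, with $t=1-z/z_c$,
\begin{equation}\label{eq:D01}
D(z,\beta)=D_0(\beta)+\sqrt t\,\big(D_1(\beta)+o(1)\big)\qquad\text{as }t\to0,
\end{equation}
locally uniformly in $\beta$, where $D_0$ and $D_1$ are entire.

\medskip
\emph{2. The critical point.}
We have $A(z,0)=Rp(z)$. For $0<z<z_c$, (\ref{eq:shift}) and (\ref{eq:DA}) show that $A(z,\cdot)$ is the Taylor series of $-\log D(z,\cdot)$. Since $D_0(0)=e^{-Rp_c}\ne0$, we may let $z\nearrow z_c$ in each coefficient, and the same is true at $z=z_c$. So the radius of convergence $\beta(z)$ of $A(z,\cdot)$ is the least modulus of a zero of $D(z,\cdot)$. Define $\beta_c=\beta(z_c)>0$.

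To see that $\beta_c$ is finite, choose $E\subset[0,R]$ of positive measure and diameter at most $a$, on which $V\ge v_0>0$. If $0\le\beta<\beta_c$, then $h(\tau)=C(\tau\one_E)$ is finite for $\tau\le z_ce^{\beta v_0}$. By (\ref{eq:deriv}), $h'\ge|E|e^{\delta h}$ on this interval. This forces $z_ce^{\beta v_0}\le1/(\delta|E|)$.

Pringsheim's theorem now gives $D_0(\beta_c)=0$. By Hurwitz's theorem, $D(z,\cdot)$ has a zero near $\beta_c$ when $z$ is near $z_c$. As $\beta(z)$ is nonincreasing,
\begin{equation}\label{eq:hurwitz}
\beta(z)\searrow\beta_c\qquad\text{as }z\nearrow z_c .
\end{equation}

\medskip
\emph{3. The zeros are simple.}
Suppose that $z>0$, $\beta\ge0$ and $A(z,\beta)<\infty$. Apply the Gap Lemma to $\lambda=ze^{\beta V}\one_{[0,L]}$, with $I=[0,R]$ and $\eta\le e^{-\beta v}$. Then $\lambda^{(\eta)}\le z\one_{[0,L]}$, so that
\[
-\partial_\beta\Xi(\lambda)=\int V(y)\lambda(y)\,\Xi(\lambda U_y)\,dy\ \ge\ c\,z\,\Xi_L(z)\int V .
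\]
Divide by $\Xi_{L-R}(z)$, use (\ref{eq:ratio}), and let $L\to\infty$. Since $\partial_\beta A\le vz\,\partial_zA$, we obtain in the interior of the region of convergence
\begin{equation}\label{eq:simple}
-vz\,\partial_zD\ \ge\ -\partial_\beta D\ \ge\ c'>0 .
\end{equation}
Here $c'$ is uniform on compact subsets of $(0,z_c]\times[0,\infty)$. Letting $(z,\beta)\nearrow(z_c,\beta_c)$ gives $D_0'(\beta_c)<0$.

\medskip
\emph{4. The transition is continuous.}
We show that $D_1(\beta_c)>0$. Write $B=D_1/D_0=\sum B_m\beta^m$ near $\beta=0$. By (\ref{eq:D01}),
\[
B_m=\lim_{z\nearrow z_c}\frac{A_m(z_c)-A_m(z)}{\sqrt t}.
\]
Lemma~\ref{lem:concat}, with $F=H^m\one_{\{0\le\min X\le R\}}$, gives $a_{n+k,m}\ge\delta a\,c_k\,a_{n,m}$. Hence, for every $n$,
\[
A_m(z_c)-A_m(z)\ \ge\ \delta a\,a_{n,m}\sum_kc_k\big(z_c^{n+k}-z^{n+k}\big)
\ \ge\ \delta a\,a_{n,m}z_c^n\big(p_c-p(z)\big).
\]
It follows that
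\begin{equation}\label{eq:Bm}
B_m\ge\delta a\sigma\,a_{n,m}z_c^n\qquad\text{for all }n,m .
\end{equation}
In particular $B_m\ge0$, and so $D_1\ge0$ on $[0,\beta_c]$.

Suppose that $D_1(\beta_c)=0$. The zero of $D_0$ at $\beta_c$ is simple, so $B$ is analytic at every point of $[0,\beta_c]$. By Pringsheim's theorem its series converges at some $\beta'>\beta_c$. Then (\ref{eq:Bm}) gives
\[
A(z,\beta')\le\frac{B(\beta')}{\delta a\sigma}\sum_n(z/z_c)^n<\infty\qquad\text{for all }0<z<z_c .
\]
This contradicts (\ref{eq:hurwitz}). We may therefore define
\[
\gamma=-D_0'(\beta_c)/D_1(\beta_c)\in(0,\infty).
\]

\medskip
\emph{5. The desorbed phase.}
Let $0\le\beta<\beta_c$. By (\ref{eq:DA}), $D(\cdot,\beta)$ has no zero in $|z|\le z_c$. So $A=-\log D$ has a Puiseux series at each boundary point, with no exponent in $(0,\frac12)$. Hence $Z_n(\beta)=O(n^{-3/2}z_c^{-n})$. Together with $Z_n(\beta)\ge Rc_n$, this proves (i).

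\medskip
\emph{6. The transition.}
By (\ref{eq:shift}), for each $|z|<z_c$ the series $A(z,\beta)$ converges for $\beta$ near $\beta_c$. Also $A(z_c,\beta_c)=\infty$, and $Z_{n+1}\ge\delta a\,Z_n$ by Lemma~\ref{lem:concat}. If $z_0=z_ce^{i\theta}\ne z_c$, then (\ref{eq:aper}) gives
\begin{equation}\label{eq:Daper}
\frac{|D(rz_0,\beta_c)|}{D(rz_c,\beta_c)}=\exp\sum_nZ_n(\beta_c)(rz_c)^n(1-\cos n\theta)\longrightarrow\infty
\qquad\text{as }r\nearrow1 .
\end{equation}
The denominator is of order $\sqrt{1-r}$, by Step 4. If $D(z_0,\beta_c)$ were zero, the numerator would be $O(\sqrt{1-r})$. So $D(z_0,\beta_c)\ne0$, and $z_0$ contributes only $O(n^{-3/2}z_c^{-n})$ to the coefficients of $A$ and of its $\beta$-derivatives.

At $z_c$ we have $A(z,\beta_c)=-\frac12\log t$ plus a Puiseux series. This gives $Z_n(\beta_c)\sim z_c^{-n}/(2n)$. For $m\ge1$, the most singular term of $\partial_\beta^mA$ at $\beta_c$ is
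\[
(m-1)!\,\big(-\partial_\beta D/D\big)^m\sim(m-1)!\,\gamma^m\,t^{-m/2}.
\]
The coefficient of $z^n$ in $\partial_\beta^mA$ is $Z_n\langle H^m\rangle$, where $\langle\cdot\rangle$ is the expectation for the attached polymer. Therefore
\[
n^{-m/2}\langle H^m\rangle\longrightarrow\frac{2\,(m-1)!\,\gamma^m}{\Gamma(m/2)}=\frac{m!\,\gamma^m}{\Gamma(1+m/2)} .
\]
These are the moments of $\sqrt2\,\gamma|\mathcal N|$, and they determine its law. This proves (ii).

\medskip
\emph{7. The adsorbed phase.}
Let $\beta>\beta_c$, and let $\rho$ be the radius of convergence of $A(\cdot,\beta)$. By (\ref{eq:shift}) and (\ref{eq:hurwitz}),
\[
z_ce^{-v(\beta-\beta_c)}\le\rho<z_c .
\]
Pringsheim's theorem gives $D(\rho,\beta)=0$, and this zero is simple by (\ref{eq:simple}). The argument of (\ref{eq:Daper}), with $\rho$ in place of $z_c$ and $1-r$ in place of $\sqrt{1-r}$, shows that there is no other zero on $|z|=\rho$. So $A(z,\beta)+\log(1-z/\rho)$ is holomorphic in a larger disk, and $Z_n(\beta)\sim\rho^{-n}/n$.

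Thus $f(\beta)=\log(z_c/\rho)>0$. As $\beta\searrow\beta_c$ we have $\rho\to z_c$. Setting $z=\rho$ in (\ref{eq:D01}) gives
\[
\sqrt{1-\rho/z_c}\sim\gamma(\beta-\beta_c),
\]
which proves (iii). \qed

\bigskip
{\bf Example.}
For hard spheres the constants can be computed. Here $z=pe^{-p}$, so $z_c=1/e$ and $p=1-\sqrt{2t}+O(t)$. Take the square well $V=\one_{[0,1]}$, with $R=1$. At most one rod fits in the well, and $\Gamma_z(\{x\})=e^{px}$. Hence
\[
D(z,\beta)=1-ze^\beta\int_0^1e^{px}\,dx=1-e^\beta(1-e^{-p}).
\]
This gives $\beta_c=\log\frac{e}{e-1}$ and $\gamma=(e-1)/\sqrt2$. At $\beta_c$ the number of monomers in the well, divided by $\sqrt n$, converges in law to $(e-1)|\mathcal N|$.

\section{Proof of the Gap Lemma}\label{sec:gap}

Cut $I$ into intervals $I_1,\dots,I_N$ of equal length at most $a/2$, and put $\vartheta=\sqrt{1-\delta}$. If $y\in I_j$, then $U_y\le\vartheta^2$ on $I_j$ and on its neighbors. For a vector $k$ of $N$ nonnegative integers, let $\lambda_k$ equal $\vartheta^{k_j}\lambda$ on $I_j$ and $\lambda$ outside $I$. Write $e_1,\dots,e_N$ for the coordinate vectors, with $e_0=e_{N+1}=0$. All activities in this proof lie between $0$ and $\lambda$, where $\Xi$ is positive and decreasing.

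Suppose that $k_j\ge1$, and let
\[
k'=k+2e_{j-1}+e_j+2e_{j+1}.
\]
There is room to raise the activity on $I_j$, from $\lambda_k$ to $\lambda_{k-e_j}$. For any $\tilde\lambda$ on the segment between these two, and any $y\in I_j$, we have $\tilde\lambda U_y\le\lambda_{k'}$. Integrating (\ref{eq:deriv}) along the segment gives
\begin{equation}\label{eq:move}
\Xi(\lambda_k)\ \ge\ \Xi(\lambda_k)-\Xi(\lambda_{k-e_j})\ \ge\ (1-\vartheta)\vartheta^{k_j-1}m\,|I_j|\;\Xi(\lambda_{k'}).
\end{equation}
So, at the cost of a constant factor, we may increase any positive coordinate of $k$ together with its neighbors.

Now let $y\in I_j$. Then $\Xi(\lambda U_y)\ge\Xi(\lambda_{2e_j})$. Apply (\ref{eq:move}) at $j,j+1,\dots,N$ and then at $j-1,\dots,1$. Each move is allowed, and the sweep increases every coordinate. After a number of sweeps depending only on $\delta$ and $\eta$, we have $\vartheta^{k_i}\le\eta$ for all $i$. Then $\lambda_k\le\lambda^{(\eta)}$, and so $\Xi(\lambda_k)\ge\Xi(\lambda^{(\eta)})$. \qed

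\section{Eigenvalues of the Transfer Operator}\label{sec:transfer}

\noindent\emph{Proof of Lemma~\ref{lem:puiseux}:}
We use the compact operators $K_z$ of (\ref{eq:K}), which are entire in $z$. Put $\mu(z)=e^{-p(z)}$. By Lemma~\ref{lem:finite} this function is continuous and nonzero on $|z|\le z_c$.

Fix $0<|z|<z_c$ and let $r=|z|/z_c$. A cluster of width at least $L-1$ has at least $L$ points, and $c_nz_c^n\le p_c$. So (\ref{eq:mono}) and (\ref{eq:Gamma}) give, uniformly on $\Omega$,
\[
K_z^L1=\mu(z)^L\big(S(z)\Gamma_z+O(Lr^L)\big),\qquad S(z)=\exp\int w\,d\pi_z\ne0 .
\]
Sum the Neumann series for the resolvent. We find that
\begin{equation}\label{eq:resolvent}
(\zeta-K_z)^{-1}1-\frac{S(z)\Gamma_z}{\zeta-\mu(z)}\quad\text{extends holomorphically to }|\zeta|>r\,|\mu(z)| .
\end{equation}
Hence $\mu(z)$ is an eigenvalue of $K_z$, and its Riesz projection sends $1$ to $S(z)\Gamma_z$.

Let $|z_0|=z_c$. By continuity $\mu(z_0)$ is a nonzero eigenvalue of $K_{z_0}$, so it is isolated and has finite multiplicity. We apply analytic perturbation theory \cite[Sections II.1 and VII.1.3]{K76}. In a punctured neighborhood of $z_0$, the distinct eigenvalues of $K_z$ near $\mu(z_0)$ are the branches of finitely many Puiseux series. Their Riesz projections have expansions of the same kind, with finitely many negative powers allowed.

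On the part of this neighborhood inside the disk, $\mu(z)$ must follow one branch. So there are an integer $N$, a holomorphic function $\hat\mu(s)$ and a meromorphic function $P(s)$, defined near $s=0$, with two properties:
\begin{itemize}
\item For every small $s\ne0$, $\hat\mu(s)$ is an eigenvalue of $K_z$ at $z=z_0(1-s^N)$, and $P(s)$ is its Riesz projection.
\item If $|z|<z_c$ and $s$ is the principal root $(1-z/z_0)^{1/N}$, then $\hat\mu(s)=\mu(z)$.
\end{itemize}
This gives the expansion of $p=-\log\mu$. Since $\Gamma_z(\emptyset)=1$, we also have
\[
\Gamma_z=\frac{P(s)1}{(P(s)1)(\emptyset)} .
\]
The right-hand side is meromorphic in $s$. It is bounded for $s>0$, so it has no pole at $s=0$. This gives the expansion of $\Gamma_z$.

Finally take $z_0=z_c$, let $s>0$ be small, and put $t=s^N$. By Pringsheim's theorem $\mu$ is singular at $z_c$, so its expansion contains a non-integer power of $t$. Let $t^\alpha$ be the lowest one. The point $\tilde s=e^{2\pi i/N}s$ lies over the same $z$, and
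\[
|\hat\mu(\tilde s)-\hat\mu(s)|\asymp t^\alpha .
\]
The meromorphic function $(P(\cdot)1)(\emptyset)$ is not identically zero, so it is nonzero at $\tilde s$ for small $s$. Thus $\hat\mu(\tilde s)$ is a second pole of $(\zeta-K_z)^{-1}1$. By (\ref{eq:resolvent}),
\[
|\hat\mu(\tilde s)|\le(1-t)\,\hat\mu(s).
\]
The last two displays give $t=O(t^\alpha)$. As $\alpha$ is not an integer, $\alpha<1$. So $t^\alpha$ is the leading nonconstant term of $\mu$, and of $p$. Since $p$ is increasing, its coefficient in $p_c-p$ is positive. \qed

\end{document}
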